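\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newenvironment{dem}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak i}
\newcommand{\fb}{\mathfrak j}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title{On harmonic and invariant measures of finite type tilings of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S. Petite proved that the finite harmonic measures of a solenoid of the affine group are its finite invariant measures. We show that finiteness can be weakened to recurrence of the Brownian motion. We then determine all connected Lie groups and all left invariant metrics for which finite harmonic measures are always invariant, and all those for which recurrent ones are. The two answers differ, and both are read off the roots of the group. Finally, we show that any group with a tiling of finite type has one repetitive non-periodic tiling on whose hull both criteria are necessary, for all metrics at once.
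\end{abstract}

\section{Introduction}

Let $G$ be a connected Lie group with Lie algebra $\fg$, equipped with a left invariant Riemannian metric. By a {\it tiling} of $G$ we mean a locally finite covering by compact sets with disjoint interiors, the {\it tiles}, each a left translate of one of finitely many, possibly coloured, {\it prototiles}. The tiling is of {\it finite type} if, up to left translation, it has finitely many patches of any given diameter. The example to keep in mind is the affine group $\cP=\{z\mapsto az+b,\ a>0,\ b\in\R\}$, which acts simply transitively on the hyperbolic half-plane. R. Penrose \cite{Pen} tiled it by the images of one pentagon under the maps $z\mapsto 2^k(z+n)$, $k,n\in\Z$.

The translates of a finite type tiling $T$ have a compact completion, the {\it hull} $\Omega(T)$. When $G$ acts freely on it, the hull is a $G$-{\it solenoid}, laminated by copies of $G$. Two kinds of measures record the distribution of the tiles: those invariant under $G$, and the {\it harmonic measures} of L. Garnett \cite{Ga}, which are invariant under the Brownian motion of the leaves.

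S. Petite \cite[Theorem 1.1]{Pe} proved that a finite measure on a $\cP$-solenoid is harmonic if and only if it is invariant. Later Y. Bakhtin and M. Mart\'\i nez \cite{BM} identified the finite harmonic measures of a compact lamination by hyperbolic surfaces with the finite $\cP$-invariant measures of its unit tangent bundle. C. Connell and M. Mart\'\i nez \cite{CM} extended this to locally symmetric leaves of noncompact type, with a minimal parabolic subgroup in place of $\cP$. These results concern finite measures and locally symmetric leaves. We study Petite's theorem without either restriction.

\medskip

Let $X_1,\dots,X_d$ be an orthonormal basis of $\fg$, seen as left invariant vector fields. For $H\in\fg$, put
\begin{equation}\label{L}
L=X_1^2+\dots+X_d^2-H .
\end{equation}
The Laplace--Beltrami operator is obtained when $H$ is dual to the linear form $\tau(X)=\tr\ad X$. We allow an arbitrary drift $H$. Let $(g_t)$ be the diffusion generated by $L$, started at the identity $e$, and let $p_t$ be the law of $g_t$.

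A $G$-{\it space} is a standard Borel space with a Borel right action of $G$. A nonzero $\sigma$-finite measure $\mu$ on it is {\it harmonic} if
$$\int\!\!\int f(x.g)\,dp_t(g)\,d\mu(x)=\int f\,d\mu\qquad\text{for all $t>0$ and all Borel $f\geq0$.}$$
It is {\it recurrent} if moreover, for every Borel set $B$ and $\mu$-almost every $x\in B$, almost surely $x.g_n\in B$ for infinitely many integers $n$. Invariant measures are harmonic. Finite harmonic measures are recurrent, by Poincar\'e's theorem.

When $G$ is amenable, the real parts of the eigenvalues of $\ad X$ are the values at $X$ of finitely many linear forms on $\fg$. We call these forms the {\it roots} of $G$ (see Section \ref{roots}). Consider the conditions
\begin{itemize}
\item[(F)] $G$ is amenable and $\alpha(H)\geq0$ for every root $\alpha$;
\item[(R)] $G$ is amenable and $\alpha(H)>0$ for every nonzero root $\alpha$.
\end{itemize}

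\begin{theo}\label{theo1}
Let $G$ be a connected Lie group and let $L$ be as in \eqref{L}.
\begin{enumerate}
\item All finite harmonic measures on all $G$-spaces are invariant if and only if {\rm (F)} holds.
\item All recurrent harmonic measures on all $G$-spaces are invariant if and only if {\rm (R)} holds.
\end{enumerate}
\end{theo}

The hyperbolic Laplacian satisfies (R): the only nonzero root of $\cP$ is $\tau$, and $\tau(H)=|H|^2$. So Petite's theorem holds for all recurrent measures, finite or not. Recurrence cannot be dropped, since the area measure of a single leaf is harmonic and not invariant.

The counterexamples in Theorem \ref{theo1} are homogeneous spaces, which are far from tiling spaces. Our second result shows that the criteria do not change if one looks only at minimal solenoids, or only at hulls of repetitive non-periodic tilings.

\begin{theo}\label{theo2}
Every minimal $G$-solenoid $M_0$ is a factor of a minimal $G$-solenoid $M$ such that, for every left invariant metric and every drift $H$:
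\begin{enumerate}
\item if {\rm (F)} fails, $M$ carries a harmonic probability measure which is not invariant;
\item if {\rm (R)} fails, $M$ carries a recurrent harmonic measure which is not invariant.
\end{enumerate}
If $M_0=\Omega(T)$, then $M$ is the hull of a tiling obtained by painting the tiles of $T$ with two colours. Such a hull $M$ exists as soon as $G$ has one tiling of finite type.
\end{theo}

We illustrate these results for the Brownian motion.

\begin{prop}\label{prop3}
Let $L$ be the Laplace--Beltrami operator.
\begin{enumerate}
\item Condition {\rm (R)} holds for all left invariant metrics if and only if $G$ is amenable and every root is a nonnegative multiple of $\tau$. Condition {\rm (F)} holds for all of them if and only if this is the case or $G$ is amenable and unimodular.
\item A solvable group of dimension $3$ has a repetitive non-periodic finite type tiling whose hull carries a non-invariant harmonic probability measure for every left invariant metric.
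\item The group $\cP\times\cP$ has such a tiling for which, according to the metric, all recurrent harmonic measures are invariant, or the finite ones are but some recurrent one is not, or some finite one is not.
\item The group $\cP$ has such a tiling whose hull carries an infinite recurrent harmonic measure.
\end{enumerate}
\end{prop}

Statement 1 of Theorem \ref{theo1} amounts to a Liouville theorem for bounded functions. That theorem belongs to the boundary theory of R. Azencott \cite{Az}, Y. Guivarc'h \cite{Gu} and A. Raugi \cite{Ra} (see \cite{BF} for the history), and we claim no novelty for it. We include a proof because it takes a few lines once our main lemma is available. To our knowledge, statement 2 is new, already for $\cP$, and so is Theorem \ref{theo2}. For a classification of infinite stationary measures in another setting, see T. B\'enard \cite{Be}.

Bounded harmonic functions do not suffice for statement 2. An infinite measure produces unbounded positive harmonic functions, and non-constant ones abound on $\cP$ (see \cite{BE} for general groups). We use recurrence to show that the time-reversed diffusion imitates the direct one along a sequence of times. We then adapt the method of periods of \cite{Az,Gu,Ra} to positive functions, which needs only this partial information. Other borrowed ideas are credited where they are used.

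\medskip

Section 2 collects the facts we need on tiling spaces and roots. Section 3 describes harmonic measures along the leaves and contains the time reversal argument. Theorem \ref{theo1} is proved in Section 4. Section 5 contains the construction of tilings and the examples.

\section{Background on tiling spaces and roots}

\subsection{Hulls and solenoids}\label{sol}

We refer to \cite{BG,Pe} for this material. Each prototile carries a marked interior point, so every tile does. The group acts on tilings by $T.g=g^{-1}(T)$. Two tilings are close if they agree on a large ball around $e$ after a small translation, and $\Omega(T)$ is the completion of $T.G$. The action on $\Omega(T)$ is minimal exactly when $T$ is repetitive. We call $T$ {\it non-periodic} when this action is free.

A $G$-{\it solenoid} is a compact metric space with a free continuous right action of $G$, covered by open {\it boxes} $C.V$. Here $C$ is a compact totally disconnected subset, called a {\it vertical}, $V$ is a relatively compact open neighbourhood of $e$, and $(c,v)\mapsto c.v$ is a homeomorphism from $C\times V$ onto $C.V$. Return times are required to be locally constant: for verticals $C,C'$ and $g\in G$, the set $\{c\in C : c.g\in C'\}$ is open in $C$. The hull of a non-periodic finite type tiling is a solenoid. The set $\Omega_0(T)$ of its tilings having a marked point at $e$ is a vertical.

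Given a vertical $C$ of a minimal solenoid, put
$$\Lambda(x)=\{g\in G : x.g\in C\}.$$
This set is nonempty, closed and discrete, and $\Lambda(x.h)=h^{-1}\Lambda(x)$. For compact $K\subset G$, the finite set $\Lambda(c)\cap K$ is a locally constant function of $c\in C$. Hence $\Gamma=\bigcup_{c\in C}\Lambda(c)$ is countable. When $C=\Omega_0(T)$, the set $\Lambda(x)$ consists of the marked points of the tiling $x$.

The next lemma uses an argument known for subshifts \cite{ABT}.

\begin{lemm}\label{nonper}
If $G$ has a finite type tiling, it has a repetitive non-periodic one.
\end{lemm}

\begin{dem}
Join two tiles when they meet. This graph is connected and has bounded degree. By \cite{AGHR} and compactness, its vertices can be coloured with finitely many colours so that no simple path reads a word of the form $ww$. All tilings in the hull of the coloured tiling share this property.

Suppose that $g\neq e$ preserves one of them. It moves every marked point, hence every tile. Choose a tile $t_0$ minimizing the graph distance $n\geq1$ from $t_0$ to $gt_0$, and a geodesic $t_0,\dots,t_n=gt_0$. By minimality of $n$, the path $t_0,\dots,t_{n-1},gt_0,\dots,gt_{n-1}$ is simple. It reads a word $ww$, a contradiction. So the action on the hull is free, and any tiling in a minimal subset will do.
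\end{dem}

\subsection{Roots}\label{roots}

Let $\mathfrak r$ be the radical of $\fg$ and let $\fn=[\fg,\mathfrak r]$. The ideal $\fn$ is nilpotent and acts trivially on every irreducible finite dimensional $\fg$-module \cite[\S5]{Bo}. Moreover $\fg/\fn=\mathfrak k\oplus\mathfrak z$, with $\mathfrak k$ semisimple and $\mathfrak z=\mathfrak r/\fn$ central. The group $G$ is amenable if and only if $\mathfrak k$ is of compact type.

Assume this is so, and let $E$ be an irreducible real representation of $G$. By Schur's lemma, $\mathfrak z$ acts on $E$ by real or complex scalars. So, for a suitable Euclidean norm, each $g\in G$ acts as a similarity of ratio $e^{\alpha(g)}$, where $\alpha:G\to\R$ is a homomorphism. We also write $\alpha$ for its differential, and call it the root of $E$. All eigenvalues of $X\in\fg$ on $E$ have real part $\alpha(X)$.

The roots of a representation are those of its Jordan--H\"older factors. The {\it roots of $G$} are those of the adjoint representation. The form $\tau$ is their sum, counted with dimensions.

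\section{Harmonic measures and recurrence}

\subsection{Diffusions on the group}

The adjoint of $L$ for a right Haar measure is $L^*=\sum X_i^2+H$. We write $(g_t)$ for the coordinate process on continuous paths starting at $e$, and $\bP,\bP^*$ for the laws of the diffusions generated by $L,L^*$. Put $|g|=d(e,g)$. The following facts are standard (see for instance \cite{Li}).

Both processes have independent stationary increments $g_s^{-1}g_{s+t}$, and $\sup_{s\leq t}|g_s|$ has all exponential moments. The law $p_t^*$ of $g_t$ under $\bP^*$ is the image of $p_t$ by $g\mapsto g^{-1}$, and both have smooth positive densities. If $\alpha:G\to\R$ is a nonzero homomorphism, $\alpha(g_t)$ is a nondegenerate Brownian motion. Its drift is $-\alpha(H)$ under $\bP$ and $\alpha(H)$ under $\bP^*$.

Call $u:G\to(0,\infty)$ {\it coharmonic} if it is smooth and $L^*u=0$. Left translates of coharmonic functions are coharmonic. So Harnack's inequality and the interior estimates on one ball give a constant $\kappa$ such that
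\begin{equation}\label{harnack}
|\nabla\log u|\leq\kappa\qquad\text{for every coharmonic }u.
\end{equation}
In particular $u(g_t)$ is a martingale under $\bP^*$, and $\int u(gh)\,dp_t^*(h)=u(g)$.

Let $\bP^u$ be the Doob transform, whose density with respect to $\bP^*$ up to time $t$ is $u(g_t)/u(e)$. Its generator is $L^*+2\nabla\log u$. If $L^*v=0$ and $v$ grows at most exponentially, then $(v/u)(g_t)$ is a martingale under $\bP^u$.

Since $L^*\log u=-|\nabla\log u|^2$, It\^o's formula shows that, under $\bP^u$, the process $\log u(g_t)-\int_0^t|\nabla\log u|^2(g_s)\,ds$ is a martingale. Its quadratic variation is at most $2\kappa^2t$. Therefore
\begin{equation}\label{ito}
\log u(g_t)=\int_0^t|\nabla\log u|^2(g_s)\,ds+o(t)\qquad \bP^u\text{-almost surely.}
\end{equation}

\subsection{Densities along the leaves}

We need Garnett's local description \cite{Ga} for $\sigma$-finite measures. Related regularity results for stationary probability measures are in \cite{AB}.

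\begin{lemm}\label{dens}
Let $\mu$ be a harmonic measure on a $G$-space. There is a Borel function $(x,g)\mapsto u_x(g)$ such that, for almost every $x$, the function $u_x$ is coharmonic with $u_x(e)=1$, and
\begin{equation}\label{rn}
\mu(B.g)=\int_Bu_x(g)\,d\mu(x)\qquad\text{for all Borel sets $B$ and all $g\in G$.}
\end{equation}
\end{lemm}

\begin{dem}
Harmonicity reads $\mu(B)=\int\mu(B.h)\,dp_t^*(h)$. Thus $B$ is null if and only if $B.h$ is null for Haar almost every $h$. This condition is unchanged when $B$ is translated, so $\mu$ is quasi-invariant. Choose a positive Borel function $\rho$ with $\mu(B.g)=\int_B\rho(x,g)\,d\mu(x)$ for all $B$ and $g$. Harmonicity applied to $B.g$ gives, for all $t$ and $g$,
$$\int\rho(x,gh)\,dp_t^*(h)=\rho(x,g)\qquad\text{for almost every }x.$$
Hence $u_x(g)=\int\rho(x,gh)\,dp_1^*(h)$ satisfies \eqref{rn}, and $u_x(e)=1$ almost everywhere.

Let $P_t,P_t^*$ be the semigroups of $L,L^*$ on $G$. By Fubini's theorem, for almost every $x$ the function $v=\rho(x,\cdot)$ satisfies $P_t^*v=v$ almost everywhere, for almost every $t$. In particular $v$ is locally integrable. For a test function $\phi$ and such a $t$, integration against a right Haar measure gives
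$$0=\int v\,(P_t\phi-\phi)=\int_0^t\!\!\int v\,P_sL\phi\;ds=t\int v\,L\phi .$$
By elliptic regularity and the maximum principle, $v$ agrees almost everywhere with a coharmonic function. That function is fixed by $P_1^*$, so it is $u_x$.
\end{dem}

Conversely, \eqref{rn} with coharmonic $u_x$ implies that $\mu$ is harmonic. On a solenoid, $u_x$ is the density of $\mu$ along the leaf of $x$ with respect to a right Haar measure. For the Laplace--Beltrami operator, $L^*u_x=0$ means that the density with respect to the Riemannian volume is a harmonic function. So our definition agrees with that of \cite{Ga,Pe}.

\subsection{Time reversal}

Write $\bP^x$ for $\bP^{u_x}$. For finite measures it is classical that $\bP^x$ governs the past of the diffusion (see \cite{Ka,Ma}). The next lemma is our only use of recurrence in the proof of invariance.

\begin{lemm}\label{rev}
Let $\mu$ be a recurrent harmonic measure. Let $\Phi_n:G\to[0,\infty)$ be Borel functions such that $\Phi_n(g_n^{-1})\to0$ $\bP$-almost surely. Then, for $\mu$-almost every $x$,
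$$\liminf_{n\to\infty}\Phi_n(g_n)=0\qquad\bP^x\text{-almost surely.}$$
\end{lemm}

\begin{dem}
Fix $B$ with $\mu(B)<\infty$. For $x\in B$ and a path $(g_t)$, let $T_k\in[k,\infty]$ be the $k$-th integer $n\geq1$ with $x.g_n\in B$. We claim that, for Borel $\psi\geq0$,
\begin{equation}\label{dual}
\int_B\bE\big[\psi(g_n^{-1});\,T_k=n\big]\,d\mu(x)=\int_B\bE^x\big[\psi(g_n);\,T_k=n\big]\,d\mu(x).
\end{equation}

Put $h_j=g_n^{-1}g_{n-j}$ for $0\leq j\leq n$. Under $\bP$, the sequence $(h_j)$ has the law that $(g_j)$ has under $\bP^*$. For a fixed path, substitute $x=y.h_n$ in the left side. By \eqref{rn}, this replaces $d\mu(x)$ by $u_y(h_n)\,d\mu(y)$. We have $g_n^{-1}=h_n$ and $x.g_j=y.h_{n-j}$. The condition ``$x\in B$ and $T_k=n$'' says that the sequence $x,x.g_1,\dots,x.g_n$ has both ends and exactly $k-1$ other terms in $B$. It is unchanged when the sequence is read backwards. This proves \eqref{dual}.

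Take $\psi=1$ and sum over $n$. By recurrence the left side is $\mu(B)$, so $T_k$ is $\bP^x$-almost surely finite for almost every $x\in B$. Now take $\psi=\min(1,\Phi_n)$ and sum over $n$:
$$\int_B\bE^x\big[\min(1,\Phi_{T_k}(g_{T_k}))\big]\,d\mu=\int_B\bE\big[\min(1,\Phi_{T_k}(g_{T_k}^{-1}))\big]\,d\mu .$$
The right side tends to $0$ as $k\to\infty$, by dominated convergence. Fatou's lemma gives the conclusion for almost every $x\in B$, and countably many sets $B$ cover the space.
\end{dem}

\section{Invariant measures for the action}

\subsection{Periods of coharmonic functions}

We say that an ideal $\fa$ of $\fg$ {\it kills} $u$ if $Zu=0$ for all $Z\in\fa$.

\begin{lemm}\label{per}
Let $G$ be amenable. Let $\fa\subset\fb$ be ideals of $\fg$ such that $\fb/\fa$ is irreducible, with root $\alpha$. Let $u$ be a coharmonic function killed by $\fa$. Assume one of the following:
\begin{itemize}
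\item[(a)] $\limsup_n\alpha(g_n)=+\infty$, $\bP^u$-almost surely;
\item[(b)] $\alpha=0$, and $\liminf_n\frac1n\log u(g_n)\leq0$, $\bP^u$-almost surely.
\end{itemize}
Then $\fb$ kills $u$.
\end{lemm}

\begin{dem}
For $Z\in\fb$, let $\widetilde Z$ be the corresponding right invariant field:
$$\widetilde Zu(g)=\frac d{ds}\Big|_{s=0}u(\exp(sZ)g)=\langle\nabla u(g),\Ad(g^{-1})Z\rangle .$$
Here tangent vectors are identified with elements of $\fg$ by left translation. As $\fb$ is an ideal, it is enough to show that $\widetilde Zu=0$ for all $Z\in\fb$. The gradient of $u$ is orthogonal to $\fa$, and $\Ad(g^{-1})$ acts on $\fb/\fa$ as a similarity of ratio $e^{-\alpha(g)}$. So there is a constant $c=c(Z)>0$ with
\begin{equation}\label{key}
|\widetilde Z\log u(g)|\leq c\,e^{-\alpha(g)}\,|\nabla\log u(g)|\qquad\text{for all }g\in G.
\end{equation}

Assume (a), and let $z=\exp Z$. Integrating \eqref{key} along $s\mapsto\exp(sZ)g$ and using \eqref{harnack}, we get
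$$|\log u(zg)-\log u(g)|\leq c'e^{-\alpha(g)}.$$
The positive $\bP^u$-martingale $u(zg_n)/u(g_n)$ converges almost surely. By (a) and the last inequality, its limit is $1$. The conditional Fatou lemma then gives $u(zg_1)/u(g_1)\geq1$ almost surely. The law of $g_1$ has full support, so $u(zg)\geq u(g)$ for all $g$. This holds with $sZ$ in place of $Z$ for every real $s$, hence $\widetilde Zu=0$.

Assume (b). The field $\widetilde Z$ commutes with $L^*$, and $w=\widetilde Zu/u$ is bounded by \eqref{key} and \eqref{harnack}. So $w(g_t)$ is a bounded $\bP^u$-martingale, with a limit $w_\infty$. On the event $\{w_\infty\neq0\}$, inequality \eqref{key} gives $|\nabla\log u(g_t)|\geq|w_\infty|/(2c)$ for large $t$. Then \eqref{ito} gives $\liminf\frac1t\log u(g_t)>0$. By (b), this event is null. Thus $w(g_1)=0$ almost surely, and $w=0$.
\end{dem}

\subsection{Proof of Theorem \ref{theo1}: the conditions are sufficient}

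{\bf Finite measures.} Assume (F). Let $\mu$ be a finite harmonic measure and $B$ a Borel set. By Lemma \ref{dens}, the function $u(g)=1+\mu(B.g)$ is coharmonic. It is bounded above and bounded away from $0$, so $\bP^u$ is equivalent to $\bP^*$.

For a nonzero root $\alpha$, the process $\alpha(g_n)$ is, under $\bP^*$, a nondegenerate Gaussian random walk with drift $\alpha(H)\geq0$. So (a) holds. For the zero root, (b) holds because $u$ is bounded. Applying Lemma \ref{per} along a Jordan--H\"older series of ideals, we find that $u$ is constant. Hence $\mu$ is invariant.

\medskip
\noindent{\bf Recurrent measures.} Assume (R), and let $\mu$ be a recurrent harmonic measure. We show that $u_x$ is constant for almost every $x$. By \eqref{rn}, this means that $\mu$ is invariant.

The eigenvalues of $\ad H$ have nonnegative real parts. Let $\fg^+\subset\fg$ be the sum of the generalized eigenspaces for those with positive real part. Eigenvalues add under brackets, so $\fg^+$ is an ideal. The roots of $\fg^+$ are positive on $H$. The roots of $\fg/\fg^+$ vanish on $H$, so by (R) they are zero. Fix a Jordan--H\"older series of ideals passing through $\fg^+$.

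\medskip
{\it Step 1: the ideal $\fg^+$.} Let $\alpha$ be a root of $\fg^+$. Under $\bP$ we have $\alpha(g_n)\to-\infty$. So Lemma \ref{rev} applies to $\Phi_n=e^{-\alpha}$, and shows that $u_x$ satisfies (a) for almost every $x$. By Lemma \ref{per} and induction, $\fg^+$ kills $u_x$.

Let $N$ be the closure of the connected normal subgroup with Lie algebra $\fg^+$. Then $u_x$ is a function on $\overline G=G/N$, and $\log u_x$ is $\kappa$-Lipschitz for the quotient metric $\bar d$.

\medskip
{\it Step 2: the quotient.} We check that $u_x$ satisfies (b), by an entropy estimate in the spirit of A. Avez \cite{Av}. The roots of $\fg/\fg^+$ are zero, so every $\ad X$ has purely imaginary spectrum on the Lie algebra of $\overline G$. By the theorem of Guivarc'h and Jenkins \cite{Gu,Je}, $\overline G$ has polynomial volume growth. Hence there are constants $c,\delta$ such that its ball of radius $n^3$ is covered by $cn^\delta$ open balls of radius $1/2$. Put
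$$q_n(g)=p_n^*\{h\in G : \bar d(hN,gN)<1\},\qquad\Phi_n=-\frac1n\log q_n .$$

Fix $\varepsilon>0$. If one of the small balls contains the class of a point $g$ with $\Phi_n(g)>\varepsilon$, then its preimage in $G$ has $p_n^*$-measure at most $q_n(g)<e^{-\varepsilon n}$. Moreover $\int|g|\,dp_n^*\leq n\int|g|\,dp_1^*$. By Markov's inequality,
$$p_n^*\{\Phi_n>\varepsilon\}\leq c\,n^\delta e^{-\varepsilon n}+O(n^{-2}).$$
Under $\bP$ the law of $g_n^{-1}$ is $p_n^*$. So $\Phi_n(g_n^{-1})\to0$ $\bP$-almost surely, by the Borel--Cantelli lemma. Lemma \ref{rev} now gives $\liminf\Phi_n(g_n)=0$ $\bP^x$-almost surely, for almost every $x$.

On the other hand, for every $g$,
$$1=\int u_x\,dp_n^*\geq e^{-\kappa}u_x(g)\,q_n(g),\qquad\text{that is,}\qquad\frac1n\log u_x(g)\leq\Phi_n(g)+\frac\kappa n .$$
So $u_x$ satisfies (b). Lemma \ref{per}, applied to the remaining terms of the series, shows that $u_x$ is constant.\hfill$\square$

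\subsection{Proof of Theorem \ref{theo1}: the conditions are necessary}\label{nec}

If $G$ is not amenable, it acts on a compact metric space with no invariant probability measure. By the Markov--Kakutani theorem, this space carries a harmonic probability measure. Both properties in Theorem \ref{theo1} then fail.

For amenable groups we pass to an action by similarities, as do P. Bougerol and L. \'Elie \cite{BE}. When $\beta(H)=0$ below, the measure we obtain is the continuous time analogue of that of M. Babillot, P. Bougerol and L. \'Elie \cite{BBE}.

\begin{lemm}\label{sim}
Let $G$ be amenable, with a nonzero root $\alpha$ such that $\alpha(H)\leq0$. Then $G$ acts on the right on a Euclidean space $Y$ by affine similarities, all translations included, with ratios $e^{-\beta(g)}$, where $\beta\neq0$ and $\beta(H)\leq0$. If $\alpha(H)<0$, one can take $\beta(H)<0$.
\end{lemm}

\begin{dem}
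The roots of $\fg/\fn$ are zero, so $\alpha$ is a root of a graded piece of the lower central series of $\fn$. These pieces are quotients of tensor powers of $F=\fn/[\fn,\fn]$. Hence $\alpha$ is a sum of roots of $F$. One of the nonzero terms $\beta$ of this sum has $\beta(H)\leq0$, and one has $\beta(H)<0$ if $\alpha(H)<0$.

The algebra $\fg/\fn=\mathfrak k\oplus\mathfrak z$ acts on $F$, and roots vanish on $\mathfrak k$. The primary decomposition under $\mathfrak z$ therefore splits $F$ into submodules, each having a single root. So $F$ has an irreducible quotient $E=\fn/\mathfrak m$ with root $\beta$, where $\mathfrak m$ is an ideal of $\fg$.

Choose $A\in\mathfrak r$ with $\beta(A)\neq0$, and let $Y$ be the affine subspace $A+E$ of $\fg/\mathfrak m$. Since $A$ is central modulo $\fn$, the formula $y.g=\Ad(g^{-1})y$ defines an action on $Y$. It is by similarities of ratios $e^{-\beta(g)}$. For $Z\in\fn$ we have $y.\exp Z=y+[A,Z]$. The eigenvalues of $\ad A$ on $E$ have real part $\beta(A)\neq0$, so we obtain all translations.
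\end{dem}

Choose an origin in $Y$. An element $X\in\fg$ induces the vector field
$$\xi_X(y)=-\beta(X)y+S_Xy+b_X,$$
with $S_X$ skew-symmetric. The process $y.g_t$ has generator $\cL=\sum\xi_{X_i}^2-\xi_H$, which is elliptic because the action is transitive. For $r=\log|y|$ large, we have $\xi_Xr=-\beta(X)+O(e^{-r})$ and $\xi_X^2r=O(e^{-r})$. Hence
$$\cL r=\beta(H)+O(e^{-r}),\qquad \cL\sqrt r=\frac{\beta(H)}{2\sqrt r}-\frac{|\beta|^2}{4r^{3/2}}+O(e^{-r}).$$

We apply the criteria of R. Khasminskii \cite{Kh}. Consider an elliptic diffusion on $Y$ and a function $f$ tending to $+\infty$ at infinity. If $\cL f\leq0$ outside a compact set, the diffusion is recurrent and has a nonzero stationary Radon measure $\nu$. If $\cL f\leq-c<0$ outside a compact set, $\nu$ is finite. The function $\sqrt r$ gives the first conclusion, and $r$ gives the second when $\beta(H)<0$.

The measure $\nu$ is harmonic and absolutely continuous. The diffusion visits a fixed ball at arbitrarily large times, and its transition densities are positive and continuous. By the conditional Borel--Cantelli lemma, it visits any set of positive Lebesgue measure at infinitely many integer times. So $\nu$ is recurrent in our sense.

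Finally, $\nu$ is not invariant. Invariance under translations would make it a Lebesgue measure, which is not preserved by a similarity of ratio different from $1$. This completes the proof of Theorem \ref{theo1}.\hfill$\square$

\section{Examples and proof of Theorem \ref{theo2}}

Let $M_0$ be a minimal $G$-solenoid. If $G$ is compact, (R) always holds and there is nothing to prove. If $M_0$ has no invariant probability measure, we take $M=M_0$, since $M_0$ carries a harmonic probability measure for every $L$. From now on, $G$ is not compact and $m$ is an invariant probability measure on $M_0$.

Fix a box $C.V$, with $C=\Omega_0(T)$ if $M_0=\Omega(T)$, and keep the notation $\Lambda,\Gamma$ of Section \ref{sol}. We shall prescribe a colour on an open subset of $C$ and leave it free on the complement. The construction is in the tradition of the almost one-to-one extensions of H. Furstenberg and B. Weiss \cite{FW} and of the irregular windows of T. J\"ager, D. Lenz and C. Oertel \cite{JLO}. For countable groups, minimal models of free nonsingular actions were recently built by Y. Hartman and T. Zimhoni \cite{HZ}.

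\subsection{Painting the tiles}

\begin{lemm}\label{win}
There are disjoint open subsets $W_0,W_1$ of $C$ such that $D=C\setminus(W_0\cup W_1)$ has the following properties.
\begin{enumerate}
\item $m(D.U)>0$ for every open neighbourhood $U\subset V$ of $e$.
\item Let $O\subset C$ be clopen, let $\gamma_1,\dots,\gamma_k\in\Gamma$ be distinct with $O.\gamma_i\subset C$, and let $\epsilon_1,\dots,\epsilon_k\in\{0,1\}$. If some $c\in O$ has $c.\gamma_i\in D$ for all $i$, then some nonempty open set $O'\subset O$ has $O'.\gamma_i\subset W_{\epsilon_i}$ for all $i$.
\end{enumerate}
\end{lemm}

\begin{dem}
Put $\sigma(A)=m(A.V)$ for Borel $A\subset C$. By minimality, $\sigma(C)>0$. The measure $\sigma$ has no atom: otherwise $m$ would restrict to a nonzero finite Haar measure on an orbit, which is a copy of $G$.

There are countably many data $(O,(\gamma_i),(\epsilon_i))$ as in 2. Enumerate them. We build increasing sequences of clopen sets $W_0^n,W_1^n$, disjoint from each other, starting from empty sets. At step $n\geq1$, consider the $n$-th datum. Suppose that some $c\in O$ has all its translates $c.\gamma_i$ outside $W_0^{n-1}\cup W_1^{n-1}$. These points are distinct, because the action is free. Choose a clopen neighbourhood $O'\subset O$ of $c$ so small that the clopen sets $O'.\gamma_i$ are pairwise disjoint, avoid $W_0^{n-1}\cup W_1^{n-1}$, and have total $\sigma$-measure less than $2^{-n-1}\sigma(C)$. Add $O'.\gamma_i$ to $W_{\epsilon_i}^{n-1}$ for each $i$. If there is no such $c$, change nothing.

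Let $W_j=\bigcup_nW_j^n$. Property 2 holds by construction, and $m(D.V)\geq\sigma(C)/2>0$. Finitely many translates of $D.U$ cover $D.V$, and $m$ is invariant. This gives 1.
\end{dem}

Let $M$ be the set of pairs $(x,S)$, with $x\in M_0$ and $S\subset\Lambda(x)$, such that for all $g\in\Lambda(x)$
$$x.g\in W_1\ \Rightarrow\ g\in S,\qquad\qquad x.g\in W_0\ \Rightarrow\ g\notin S .$$
The group acts by $(x,S).h=(x.h,h^{-1}S)$. We give the closed subsets of $G$ the Chabauty topology, and $M$ the product topology. Since $W_0$ and $W_1$ are open, $M$ is compact. It projects onto $M_0$, so the action is free.

Among the points of $M$ above $C$, a basis of neighbourhoods of $(c,S)$ is given by the clopen cylinders
\begin{equation}\label{cyl}
\{(c',S')\in M : c'\in O,\ S'\cap K=S\cap K\}.
\end{equation}
Here $K\subset G$ is compact, and $O$ is a clopen neighbourhood of $c$ in $C$ on which $\Lambda(\cdot)\cap K$ is constant. So the preimage of $C$ is totally disconnected, the preimage of $C.V$ is a box, and return times are those of $M_0$. Thus $M$ is a $G$-solenoid. It depends neither on the metric nor on $H$.

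\begin{lemm}\label{min}
The solenoid $M$ is minimal.
\end{lemm}

\begin{dem}
Every nonempty open set has a translate containing a cylinder \eqref{cyl}. So it is enough to show that every orbit meets such a cylinder.

Shrink $O$ so that $O.\gamma\subset W_j$ whenever $\gamma\in\Lambda(c)\cap K$ and $c.\gamma\in W_j$. The other elements $\gamma_1,\dots,\gamma_k$ of $\Lambda(c)\cap K$ satisfy $c.\gamma_i\in D$. Put $\epsilon_i=1$ if $\gamma_i\in S$, and $\epsilon_i=0$ otherwise. Let $O'$ be given by Lemma \ref{win}, with $O'=O$ if $k=0$. By the definition of $M$, all its points above $O'$ belong to the cylinder. Since $M_0$ is minimal, every orbit of $M_0$ meets $O'$. So every orbit of $M$ meets the cylinder.
\end{dem}

If $M_0=\Omega(T)$, a point $(x,S)$ is the tiling $x$ with the tiles marked by $S$ painted black and the others white. By minimality, $M$ is the hull of any of its points above $T$.

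\subsection{Transport of harmonic measures}

\begin{prop}\label{transfer}
Let $\nu$ be a recurrent harmonic measure on a $G$-space $Y$. There is an equivariant Borel map $\Psi:M_0\times Y\to M$ and an invariant Borel set $M'\subset M$ such that the restriction $\mu$ of $\Psi_*(m\otimes\nu)$ to $M'$ is a recurrent harmonic measure. It is finite if $\nu$ is finite. If $\nu$ is not invariant, one can arrange that $\mu$ is not invariant.
\end{prop}

\begin{dem}
Since $m$ is invariant, $m\otimes\nu$ is harmonic for the diagonal action. It is also recurrent. Indeed, the map $(z,h_1,h_2,\dots)\mapsto(z.h_1,h_2,\dots)$ preserves $m\otimes\nu\otimes p_1^{\mathbb N}$. If $\nu(B)<\infty$, the set $M_0\times B\times G^{\mathbb N}$ has finite measure and almost all its points return to it. Poincar\'e's theorem then applies to the first return map.

Fix $B\subset Y$ with $0<\nu(B)<\infty$. By \eqref{harnack} and \eqref{rn}, the function $g\mapsto\nu(B.g)$ is finite, positive and continuous. If $\nu$ is not invariant, choose $B$ so that this function is not constant. Define $\Psi(x,y)=(x,S(x,y))$, where
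$$S(x,y)=\{g : x.g\in W_1\}\cup\{g : x.g\in D\text{ and }y.g\in B\}.$$
This map is Borel and equivariant, with values in $M$. Put
$$\widehat D=\{(c,S)\in M : c\in D,\ e\in S\},\qquad M'=\widehat D.G .$$
For an open neighbourhood $U\subset V$ of $e$, we have
$$\Psi^{-1}(\widehat D.U)=\{(c.v,y) : c\in D,\ v\in U,\ y\in B.v\}.$$
The invariance of $m$ therefore gives, for every $g\in G$,
\begin{equation}\label{mass}
\mu(\widehat D.Ug)=\int_{D.U}\nu(B.vg)\,dm(c.v).
\end{equation}
This number is finite, and positive by Lemma \ref{win}. Countably many sets $\widehat D.Vg$ cover $M'$, so $\mu$ is nonzero and $\sigma$-finite. It inherits harmonicity and recurrence from $m\otimes\nu$, and it is finite if $\nu$ is.

Suppose that $\mu$ is invariant. Then \eqref{mass} does not depend on $g$. Divide it by $m(D.U)$ and let $U$ shrink to $\{e\}$. We find that $\nu(B.g)$ does not depend on $g$.
\end{dem}

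Applying Proposition \ref{transfer} to the measures of Section \ref{nec} proves statements 1 and 2 of Theorem \ref{theo2}. The last assertion of that theorem follows from Lemma \ref{nonper}.\hfill$\square$

\subsection{Proof of Proposition \ref{prop3}}

For the Laplace--Beltrami operator, $\alpha(H)=\langle\alpha,\tau\rangle$, where the scalar product is that of the dual of $\fg$.

\medskip
\noindent{\bf 1.} Let $G$ be amenable. If $\tau=0$, that is if $G$ is unimodular, then $H=0$. So (F) holds, and (R) holds exactly when all roots are zero. Now let $\tau\neq0$. A positive multiple of $\tau$ is positive on $H$ for every metric. If $\alpha$ is not a nonnegative multiple of $\tau$, some scalar product gives $\langle\alpha,\tau\rangle<0$.

\medskip
\noindent{\bf 2.} For integers $a>0$ and $b$ with $|b|\leq a$, let $G_{a,b}$ be $\R^3$ with the law
$$(x,y,t)(x',y',t')=(x+2^{at}x',\,y+2^{bt}y',\,t+t').$$
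The left translates of the cube $[0,1]^3$ by the elements $(2^{ak}i,2^{bk}j,k)$, for $i,j,k\in\Z$, form a tiling of finite type. With $\theta=t\log2$, the roots are $0$, $a\theta$ and $b\theta$, and $\tau=(a+b)\theta$. So, for every metric:
\begin{itemize}
\item if $b\geq0$, condition (R) holds;
\item if $b=-a$, which is the group Sol, (F) holds and (R) fails;
\item if $-a<b<0$, condition (F) fails.
\end{itemize}
Theorem \ref{theo2}, applied to $G_{2,-1}$, gives the required tiling.

\medskip
\noindent{\bf 3.} The product of two Penrose tilings is a finite type tiling of $\cP\times\cP$. The nonzero roots $\alpha_1,\alpha_2$ are linearly independent, and $\tau=\alpha_1+\alpha_2$. For $0\leq s<3$, choose a metric with $|\alpha_1|=1$, $|\alpha_2|=3$ and $\langle\alpha_1,\alpha_2\rangle=-s$. Then $\alpha_1(H)=1-s$ and $\alpha_2(H)=9-s>0$. On the hull given by Theorem \ref{theo2}, the three behaviours occur for $s<1$, $s=1$ and $s>1$ respectively.

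\medskip
\noindent{\bf 4.} Take a conservative ergodic flow on a space $Y$ preserving an infinite $\sigma$-finite measure $\nu$. Let $\cP$ act on $Y$ through the homomorphism $\tau:\cP\to\R$. The random walk $\tau(g_n)$ is Gaussian with negative drift, so the sum of the densities of its positions is bounded below on the negative half-line. Hence $\sum_n\bE f(y.g_n)=\infty$ almost everywhere for every $f>0$. By Hopf's criterion, $\nu$ is recurrent.

Proposition \ref{transfer} gives a recurrent harmonic measure $\mu$ on the hull of a repetitive non-periodic tiling of $\cP$. The restriction of $m\otimes\nu$ to $\Psi^{-1}(M')$ projects to a nonzero invariant measure on $Y$ bounded by $\nu$. By ergodicity this projection is a multiple of $\nu$, so $\mu$ is infinite.\hfill$\square$

\begin{rem}
By a theorem of E. Heintze \cite{He}, every homogeneous manifold of negative curvature is isometric to a group $N\rtimes\R$, where $N$ is nilpotent and $\R$ acts by a derivation whose eigenvalues have positive real parts. By statement 1, such a group satisfies {\rm (R)} for every left invariant metric. The Iwasawa group $AN$ of a symmetric space of noncompact type satisfies {\rm (R)} for the symmetric metric. Indeed its nonzero roots are the positive restricted roots, and each has positive scalar product with their weighted sum $\tau$.
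\end{rem}

\begin{rem}
When {\rm (R)} fails, we produce non-invariant recurrent harmonic measures but do not classify them. Nor do we decide which Lie groups have a tiling of finite type. Theorem \ref{theo1} does not depend on this question.
\end{rem}

\begin{thebibliography}{AGHR}

\bibitem[AGHR]{AGHR} N. Alon, J. Grytczuk, M. Ha\l uszczak, O. Riordan, {\it Nonrepetitive colorings of graphs}, Random Structures Algorithms 21 (2002), 336--346.

\bibitem[ABT]{ABT} N. Aubrun, S. Barbieri, S. Thomass\'e, {\it Realization of aperiodic subshifts and uniform densities in groups}, Groups Geom. Dyn. 13 (2019), 107--129.

\bibitem[Av]{Av} A. Avez, {\it Th\'eor\`eme de Choquet--Deny pour les groupes \`a croissance non exponentielle}, C. R. Acad. Sci. Paris S\'er. A 279 (1974), 25--28.

\bibitem[AB]{AB} N. Avraham-Re'em, M. Bj\"orklund, {\it On stationary actions of locally compact groups and their Radon--Nikodym cocycles}, arXiv:2604.09093.

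\bibitem[Az]{Az} R. Azencott, {\it Espaces de Poisson des groupes localement compacts}, Lecture Notes in Math. 148, Springer, 1970.

\bibitem[BBE]{BBE} M. Babillot, P. Bougerol, L. \'Elie, {\it The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case}, Ann. Probab. 25 (1997), 478--493.

\bibitem[BM]{BM} Y. Bakhtin, M. Mart\'\i nez, {\it A characterization of harmonic measures on laminations by hyperbolic Riemann surfaces}, Ann. Inst. H. Poincar\'e Probab. Statist. 44 (2008), 1078--1089.

\bibitem[Be]{Be} T. B\'enard, {\it Radon stationary measures for a random walk on $\mathbb T^d\times\R$}, arXiv:2006.05742.

\bibitem[BF]{BF} T. B\'enard, J. Frisch, {\it Classification of Choquet--Deny Lie groups}, arXiv:2609.11731.

\bibitem[BG]{BG} R. Benedetti, J.-M. Gambaudo, {\it On the dynamics of $\mathbb G$-solenoids. Applications to Delone sets}, Ergodic Theory Dynam. Systems 23 (2003), 673--691.

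\bibitem[BE]{BE} P. Bougerol, L. \'Elie, {\it Existence of positive harmonic functions on groups and on covering manifolds}, Ann. Inst. H. Poincar\'e Probab. Statist. 31 (1995), 59--80.

\bibitem[Bo]{Bo} N. Bourbaki, {\it Groupes et alg\`ebres de Lie}, Chapitre I, Hermann.

\bibitem[CM]{CM} C. Connell, M. Mart\'\i nez, {\it Harmonic and invariant measures on foliated spaces}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1509.00695.

\bibitem[FW]{FW} H. Furstenberg, B. Weiss, {\it On almost 1-1 extensions}, Israel J. Math. 65 (1989), 311--322.

\bibitem[Ga]{Ga} L. Garnett, {\it Foliations, the ergodic theorem and Brownian motion}, J. Funct. Anal. 51 (1983), 285--311.

\bibitem[Gu]{Gu} Y. Guivarc'h, {\it Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France 101 (1973), 333--379.

\bibitem[HZ]{HZ} Y. Hartman, T. Zimhoni, {\it Minimal models for free quasi-invariant and stationary actions}, arXiv:2611.20055.

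\bibitem[He]{He} E. Heintze, {\it On homogeneous manifolds of negative curvature}, Math. Ann. 211 (1974), 23--34.

\bibitem[JLO]{JLO} T. J\"ager, D. Lenz, C. Oertel, {\it Model sets with positive entropy in Euclidean cut and project schemes}, arXiv:1605.01167.

\bibitem[Je]{Je} J. W. Jenkins, {\it Growth of connected locally compact groups}, J. Funct. Anal. 12 (1973), 113--127.

\bibitem[Ka]{Ka} V. A. Kaimanovich, {\it Brownian motion on foliations: entropy, invariant measures, mixing}, Funct. Anal. Appl. 22 (1988), 326--328.

\bibitem[Kh]{Kh} R. Z. Khasminskii, {\it Ergodic properties of recurrent diffusion processes and stabilization of the solution to the Cauchy problem for parabolic equations}, Theory Probab. Appl. 5 (1960), 179--196.

\bibitem[Li]{Li} M. Liao, {\it L\'evy processes in Lie groups}, Cambridge University Press, 2004.

\bibitem[Ma]{Ma} S. Matsumoto, {\it The dichotomy of harmonic measures of compact hyperbolic laminations}, arXiv:1002.0394.

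\bibitem[Pen]{Pen} R. Penrose, {\it Pentaplexity}, Math. Intelligencer 2 (1979/80), 32--37.

\bibitem[Pe]{Pe} S. Petite, {\it On invariant measures of finite affine type tilings}, Ergodic Theory Dynam. Systems 26 (2006); arXiv:math/0412290.

\bibitem[Ra]{Ra} A. Raugi, {\it Fonctions harmoniques sur les groupes localement compacts \`a base d\'enombrable}, M\'em. Soc. Math. France 54 (1977), 5--118.

\end{thebibliography}

\end{document}
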